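# Exact Line Shape of Phonon-Assisted Bimagnon Absorption and Its Four-Magnon Side Band in High-Dimensional Quantum Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the line shape of phonon-assisted multimagnon infrared (IR) absorption for the nearest-neighbor Heisenberg antiferromagnet in the limit of large dimension, at any fixed spin $S$, including $S=1/2$. The calculation starts from the true ground state and all errors are bounded rigorously. The primary band is obtained in closed form, in terms of the exponential integral, at arbitrarily fine resolution on the scale of the exchange $J$. The two-magnon ladder sum becomes exact in this limit, and the condition for a bimagnon resonance is met for $S=1/2$ and for no other spin. We also obtain the leading side band, which the random-phase approximation cannot describe. It consists of four magnons created on an open chain of four sites. Its weight relative to the primary band is asymptotically $3/(16z^2S^2)$, where $z$ is the coordination number.

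## I. INTRODUCTION

A magnetic absorption band was seen in NiO in 1959 [1] and was attributed to the joint creation of a phonon and two magnons [2]. Three decades later a narrow peak with side bands was found in the insulating cuprates [3]. Lorenzana and Sawatzky [4] derived the coupling of light to these processes and computed the line shape in the random-phase approximation (RPA), extending the ladder theory of Raman scattering [5,6] to arbitrary total momentum. They found a virtual bound state of two magnons, the bimagnon, which is sharp for $S=1/2$ and overdamped for $S=1$.

Two problems remained. First, the RPA is uncontrolled where it is most needed. Spin-wave theory is an expansion in $1/S$, but the resonance requires all orders of the interaction and appears only at the smallest spin. Second, the side bands lie outside the approximation altogether.

Later work has used exact diagonalization [7], continuous similarity transformations [8] and bond-operator expansions [9], and the ladder sum is still in use [10]. These methods give valuable numbers for the square lattice, but no error bounds. To our knowledge no exact line shape has been available above one dimension.

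Large dimension supplies a small parameter at fixed spin [11]. Formal expansions in $1/z$ exist for Raman scattering [12] and for the magnon spectrum [13,14]. Rigorous results on lattice bosons in this limit give the leading mean-field behavior [15]. The line shape is a finer quantity: a band of width $J$ must be resolved at an energy of order $zJ$, above a gapless ground state.

In this paper we solve that problem. The model and the results are given in Sec. II. In Sec. III we derive a closed equation for a magnon pair, solve it, and calculate the side band. Section IV compares the results with the RPA and with experiments, and Sec. V discusses their scope. The estimates on the ground state are proved in the Appendices.

## II. THEORY OF THE ABSORPTION

### A. Model Hamiltonian

We consider spins $S$ on a periodic hypercubic lattice with $N=L^d$ sites, $L$ even and $z=2d$. We set $J=1$. A staggered field $0<h\le1$ along axis 3 selects the direction of the order.

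Rotate the spins of one sublattice by $\pi$ about axis 2, and put $n_x=S-S^3_x$ and $b_x=S_x^+/\sqrt{2S}$. These are spin operators, with
$$[b_x,b_y^\dagger]=\delta_{xy}(1-n_x/S),\qquad b_x^\dagger b_x=n_x-\frac{n_x(n_x-1)}{2S}.$$
Up to a constant the Hamiltonian is
$$H=\Omega\sum_x n_x-\sum_{\langle xy\rangle}n_xn_y-S\sum_{\langle xy\rangle}(b_xb_y+b_x^\dagger b_y^\dagger),\qquad \Omega=zS+h. \tag{1}$$
The scalar product of the original spins on a bond is
$$B_{xy}=-(S-n_x)(S-n_y)-S(b_xb_y+b_x^\dagger b_y^\dagger). \tag{2}$$

In the basis of the $n_x$, the off-diagonal elements of $H$ are nonpositive. We take a normalized ground state $\psi$ with nonnegative components. Up to a phase, every ground state with definite total spin along the field is of this kind. We write $K=H-E_0$ and $\delta B=B-\langle B\rangle$.

The symbol $O(z^a)$ denotes a number or a vector of size at most $Cz^a$. The bound holds for all large $d$, all $0<h\le1$ and all $L\ge L_0(d,h)$, with $C$ independent of $d,h,L$. The same convention applies to $o(1)$. Thus one may take $L\to\infty$ first and then $h\to0$ at fixed $d$, so the results cover the ordered state of the isotropic model.

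### B. Optical absorption

In the theory of Ref. [4], each oxygen displacement couples to a combination of a few bonds parallel to the electric field. For Einstein phonons of frequency $\omega_\parallel$ and the dominant (anisotropic) effective charge,
$$\sigma(\omega)\propto\omega I(\omega-\omega_\parallel),\qquad I(\omega)=\sum_{\nu=1}^d\langle D_\nu\,\delta(\omega-K)\,D_\nu\rangle . \tag{3}$$
For a stretching mode along the field, $D_\nu$ combines three consecutive $\delta B$'s with coefficients $-1,2,-1$. For each of the other $d-1$ directions it combines four $\delta B$'s with coefficients $\pm1$. This is the real-space form of the momentum sum in Ref. [4]. The isotropic charge gives operators of the same kind.

We therefore study $D=\sum_a\lambda_a\,\delta B_a$, where $a$ runs over a fixed number of distinct bonds at bounded mutual distances, and the $\lambda_a$ are real with $\sum_a\lambda_a^2=1$. Let $\mu$ be the spectral measure of $K$ in the vector $D\psi$.

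### C. Exact results

**Theorem 1 (primary band).** For fixed $S$ and every bounded continuous function $F$, as $d\to\infty$,
$$\int F\big(2\Omega+\tfrac12-\omega\big)\,d\mu(\omega)=S^2\int_0^\infty F(\varepsilon)\rho_S(\varepsilon)\,d\varepsilon+o(1), \tag{4}$$
where $\rho_S$ is the probability density
$$\boxed{\ \rho_S(\varepsilon)=\frac{S\,e^{\varepsilon/S}}{\big[S\,e^{\varepsilon/S}-\mathrm{Ei}(\varepsilon/S)\big]^2+\pi^2}\ } \tag{5}$$

In particular, $I(\omega)/(4d+2)$ tends to $S^2\rho_S(2\Omega+\frac12-\omega)$ after broadening by any fixed width, however small.

**Theorem 2 (side band).** For fixed $S$,
$$\boxed{\ \mu\big([3\Omega,\infty)\big)=\frac{3}{16z^2}+O(z^{-5/2})\ } \tag{6}$$
All but $O(z^{-5/2})$ of this weight lies within $z^{3/4}$ of $4\Omega$.

## III. THE TWO-MAGNON PROBLEM IN HIGH DIMENSION

### A. Equations of motion

Let $A$ be the adjacency matrix, and write $k\sim x$ for neighbors. Define
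$$m_x=\sum_{k\sim x}n_k,\qquad \phi_x=\sum_{k\sim x}b_k,\qquad \theta=\frac{S}{2\Omega}=\frac1{2z}+O(z^{-2}).$$
With $\mathcal LO=[H,O]$ we have $KO\psi=(\mathcal LO)\psi$ and $(\mathcal LO)^\dagger=-\mathcal L(O^\dagger)$. The basic equation is
$$\mathcal Lb_x^\dagger=(\Omega-m_x)b_x^\dagger-(S-n_x)\phi_x. \tag{7}$$

We need three exact consequences. First, the dressed operator $\beta_k=b_k-\theta\phi_k^\dagger$ satisfies
$$\beta_k\psi=(K+\Omega)^{-1}\Big\{m_kb_k-n_k\phi_k^\dagger+\theta\sum_{l\sim k}\big[b_l^\dagger m_l+(S-n_l)\phi_l\big]\Big\}\psi. \tag{8}$$
Second, for $x,y$ on opposite sublattices,
$$\begin{aligned}(\mathcal L-2\Omega)(b_x^\dagger b_y^\dagger)={}&-b_x^\dagger b_y^\dagger(m_x+m_y+A_{xy})-(S-n_x)b_y^\dagger\phi_x\\&-(S-n_y)b_x^\dagger\phi_y-A_{xy}(S-n_x)(1-n_y/S).\end{aligned} \tag{9}$$
Third, the operator $\Pi_k=b_k^\dagger\phi_k^\dagger$ obeys $(\mathcal L-2\Omega)\Pi_k=-Sz+U_k$, with
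$$\begin{aligned}U_k={}&zn_k-\Pi_k(m_k+1)-b_k^\dagger\sum_{l\sim k}\big[b_l^\dagger m_l+(S-n_l)\phi_l\big]\\&-(S-n_k)(\phi_k^\dagger\phi_k-m_k/S).\end{aligned} \tag{10}$$

### B. Power counting

The entries of $b$, $b^\dagger$, $e^{-\tau K}$ and $\psi$ are nonnegative. To bound a norm we may therefore replace coefficients by their moduli, $S-n$ by $S$, $1-n/S$ by $1$, and $n$ by $2Sb^\dagger b$. We also write $(K+\Omega)^{-1}=\int_0^\infty e^{-\Omega\tau}e^{-\tau K}d\tau$.

What remains is a *tree operator*, defined as follows. Fix a few lattice sites at bounded mutual distances, called roots, and a forest with $e$ edges growing from them. Take an ordered product of *letters* $b_v$ or $b_v^\dagger$ attached to vertices $v$, possibly separated by factors $e^{-\tau K}$. Sum over all positions of the non-root vertices for which every edge is a lattice bond. Vertices may coincide. For example, $\phi_x^\dagger m_x$ has the root $x$ and two edges.

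Now pair some of the letters. Call an edge *closed* if all letters beyond it are paired among themselves. The *cost* of the pairing is the sum of these contributions:

| Item | Cost |
|---|---|
| unpaired $b^\dagger$ | $0$ |
| unpaired $b$ | $1$ |
| pair with $b$ to the left of $b^\dagger$ | $0$ |
| pair with $b^\dagger$ to the left of $b$ | $2$ |
| pair of like letters (allowed only on opposite sublattices) | $1$, or $2$ if both are on roots |
| closed edge | $-1$ |

**Lemma 1.** If every pairing of a tree operator $O$ costs at least $c$, then $O\psi=O(z^{(e-c)/2})$, uniformly in the times $\tau$.

The proof is in Appendix C. Call a non-root vertex *even* if the number of letters on it and beyond it is even. Only an edge leading to an even vertex can be closed. Call $O$ *regular* if all creators stand to the left of all annihilators and every even vertex carries a creator. Two rules cover most of our terms.

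**Rule 1.** If $O$ is regular, then $O\psi=O(z^{e/2})$. If it also contains an annihilator, then $O\psi=O(z^{(e-1)/2})$.

To see this, cut the closed edges. Each detached piece begins at an even vertex, so it contains a pair with a creator. That pair costs at least 1 and pays for the cut. If the piece also contains an annihilator, its pairs cost at least 2. An annihilator in the part attached to the roots forces a cost of at least 1 there.

**Rule 2.** Suppose that the last letter $b_k$ of a regular operator is its only annihilator. If it is replaced by $\beta_k$, the resulting vector is $O(z^{e/2-1})$.

Indeed, insert Eq. (8). The resolvent gives $1/\Omega$ and all four terms are regular. The first two add one edge and contain an annihilator. The last two add two edges and a factor $\theta$.

We also need inner products. Put $b(v)=\sum_xv(x)b_x$ and $T(f)=\sum_{xy}f(x,y)b_x^\dagger b_y^\dagger$, with $x$ on the first sublattice and $y$ on the second. Norms and scalar products of kernels are those of $\ell^2$.

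**Lemma 2.** If each of $v,f,g$ is supported in a ball of bounded radius, then $b(v)\psi=O(z^{-1/2}\|v\|)$ and
$$\langle T(f)\psi,T(g)\psi\rangle=(f,g)+\langle T(g)^\dagger\psi,T(f)^\dagger\psi\rangle+O(\|f\|\|g\|/z). \tag{11}$$

This is also proved in Appendix C.

### C. Closed equation for a magnon pair

Fix a bond $(i,j)$ and let $f_0=\delta_i\otimes\delta_j$. Call $f$ *admissible* if, for some fixed $C$ and $R$,
$$|f(x,y)|\le C\,u_i(x)u_j(y),\qquad u_i=\sum_{r\le R,\ r\ \mathrm{even}}z^{-r/2}A^r\delta_i .$$
A walk from $x$ to $y$ must use at least twice every direction in which $x$ and $y$ agree, if it uses that direction at all. Hence
$$A^r(x,y)\le C_r\,z^{(r-|x-y|)/2}, \tag{12}$$
where $|x-y|$ is the lattice distance. For admissible $f$ this gives
$$\|f\|=O(1),\qquad \sum_{x\sim y}|f(x,y)|=O(1),\qquad \sup_{(x,y)\ne(i,j)}|f(x,y)|=O(1/z). \tag{13}$$

In a tree operator, $u_i(x)$ joins $x$ to the root $i$ by a path with a factor $z^{-1/2}$ per edge, and similarly for $u_j(y)$. Whenever we use these paths, an odd number of letters lies beyond each of their edges. They are never closed and their powers of $z$ cancel, so we omit them from $e$. Rule 1 gives $T(f)^\dagger\psi=O(z^{-1/2})$. Therefore
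$$\langle T(f)\psi,T(g)\psi\rangle=(f,g)+O(1/z) \tag{14}$$
for admissible kernels, even if they belong to different bonds.

Define
$$w=\frac{A^2\otimes1+1\otimes A^2}{2z},\qquad H_2f=\tfrac12f-Swf-f(i,j)f_0, \tag{15}$$
$$X_x=\theta\sum_{k\sim x}\Pi_k,\qquad Y(f)=\sum_{xy}f(x,y)\,b_x^\dagger b_y^\dagger(X_x+X_y),\qquad \tilde Y=Y-\tfrac12T .$$
The operator $H_2$ preserves admissibility. By Rule 1, $T(f)\psi$ and $Y(f)\psi$ are $O(1)$.

**Proposition.** For admissible $f$ there is a number $c_f=O(1)$ such that
$$(K-2\Omega)T(f)\psi=T(H_2f)\psi-\tilde Y(f)\psi+c_f\psi+O(z^{-1/2}), \tag{16}$$
$$(K-4\Omega)\tilde Y(f)\psi=O(z^{1/2}). \tag{17}$$

*Proof.* Multiply Eq. (9) by $f$, sum, and apply it to $\psi$. There are four kinds of terms.

(i) The attraction $-A_{xy}b_x^\dagger b_y^\dagger$ gives $-f(i,j)T(f_0)\psi+O(z^{-1/2})$. Indeed, by Eq. (13) the rest of the kernel has squared norm $O(1/z)$, and Eq. (14) applies.

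(ii) The last term of Eq. (9) gives $c_f\psi+O(z^{-1/2})$, by Eq. (13) and $n_x\psi=O(z^{-1/2})$.

(iii) In $m_x$ and $m_y$ substitute
$$n_k=\theta\Pi_k+b_k^\dagger\beta_k+n_k(n_k-1)/2S .$$
The first part gives $-Y(f)\psi$. The second is $O(z^{-1/2})$ by Rule 2 with $e=1$. The third is bounded entrywise by $Cb_k^{\dagger2}b_k^2$. Its two annihilators cannot pair with each other, so $c\ge2$ and it is also $O(z^{-1/2})$.

(iv) Write $\phi_x=\sum_{k\sim x}\beta_k+\theta(A^2b^\dagger)_x$. The $\beta$ part is $O(z^{-1/2})$ by Rule 2. For the rest,
$$-\theta(S-n_x)(A^2b^\dagger)_x=-S\theta(A^2b^\dagger)_x+\theta z\,b_x^\dagger+\theta(A^2b^\dagger)_x\,n_x .$$
The last term is $O(z^{-1/2})$ by Rule 1. Together with the corresponding terms for $y$, the first two give $T(f-Swf)\psi+O(1/z)$.

Adding (i)–(iv) and using $Y=\tilde Y+T/2$ proves Eq. (16). In particular $(K-2\Omega)T(f)\psi=O(1)$.

For Eq. (17), let $\mathcal L-4\Omega$ act on $Y$ by the product rule. When it acts on $b_x^\dagger$ or $b_y^\dagger$ through Eq. (7), we get trees with $e=3$ and a prefactor $\theta$. The only possible even vertices are $k$ and a leaf carrying $b^\dagger b$. Closing them requires pairs of cost 1 and 2, respectively. Thus $c\ge0$ and these terms are $O(z^{1/2})$.

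When it acts on $\Pi_k$, the constant $-Sz$ gives
$$-2\theta Sz^2\,T(f)\psi=-\Omega T(f)\psi+O(1).$$
The term $zn_k$ of $U_k$ gives $O(\theta z\cdot z^{1/2})$ by Rule 1. The other terms of $U_k$ have $e\le3$ and are regular, except for $\phi_k^\dagger\phi_k$ and $m_k$. In these two at most two edges can be closed, and closing any requires a pair of cost 2. So all terms from $U_k$ are $O(z^{1/2})$, and
$$(K-4\Omega)Y(f)\psi=-\Omega T(f)\psi+O(z^{1/2}).$$
Subtracting $\frac12(K-4\Omega)T(f)\psi=-\Omega T(f)\psi+O(1)$ proves Eq. (17). ∎

### D. Line shape

Let $P$ be the spectral projection of $K$ on $(\Omega,3\Omega)$, and put $\Phi(f)=PT(f)\psi$. The Proposition gives $\Phi(f)=T(f)\psi+O(1/z)$ and $P\tilde Y(f)\psi=O(z^{-1/2})$. Since $P\psi=0$,
$$(K-2\Omega)\Phi(f)=\Phi(H_2f)+O(z^{-1/2}). \tag{18}$$
By Eq. (2) and Rule 1, $\delta B_{ij}\psi=-S\Phi(f_0)+O(z^{-1/2})$.

For a polynomial $q$, let $f_q=q(w)f_0$. The moments of $A/\sqrt z$ at a site tend to those of a standard Gaussian variable [11]. The moments of $w$ in $f_0$ therefore tend to those of half the sum of two independent squared Gaussians, whose density is $e^{-w}$. By Eq. (14), the inner products of the vectors $\Phi(f_q)$ tend to those of the polynomials $q$ in $L^2(\mathbb R_+,e^{-w}dw)$. Equation (18) becomes
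$$(K-2\Omega)\Phi(f_q)=\Phi(f_{H_\infty q})+o(1),\qquad H_\infty=\tfrac12-Sw-|1\rangle\langle1| .$$

We pass to resolvents by the usual Trotter–Kato argument. Polynomials are a core for $H_\infty$, because the weight has an exponential moment. Given nonreal $\zeta$ and $\eta>0$, choose $q$ with $\|(H_\infty-\zeta)q-1\|<\eta$. Then
$$\big\|(K-2\Omega-\zeta)^{-1}\Phi(f_0)-\Phi(f_q)\big\|\le\eta/|\mathrm{Im}\,\zeta|+o(1).$$
Take the scalar product with $\Phi(f_0)$, let $d\to\infty$, and then let $\eta\to0$. The diagonal resolvent element tends to $\langle1|(H_\infty-\zeta)^{-1}|1\rangle$.

For a different bond $(i',j')$ the scalar product with $\Phi(f_q)$ is $f_q(i',j')+O(1/z)=O(1/z)$, so the off-diagonal elements vanish. Also $\|D\psi\|^2\to S^2$. Convergence of the Stieltjes transforms and of the total weight proves Eq. (4), with $\rho_S$ the spectral measure of $Sw+|1\rangle\langle1|$ in the vector $1$.

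This is a rank-one problem, with Green function
$$G=\frac{G^{(0)}}{1+G^{(0)}},\qquad G^{(0)}(\varepsilon)=\int_0^\infty\frac{e^{-w}\,dw}{Sw-\varepsilon}. \tag{19}$$
For $\varepsilon=Su>0$,
$$G^{(0)}(\varepsilon+i0)=S^{-1}e^{-u}\big[i\pi-\mathrm{Ei}(u)\big].$$
For $\varepsilon<0$ we have $G^{(0)}>0$, and $|G^{(0)}|\to\infty$ at $\varepsilon=0$. Thus $1+G^{(0)}$ never vanishes and the measure has no singular part. Taking $\mathrm{Im}\,G/\pi$ gives Eq. (5) and proves Theorem 1. ∎

### E. Four-magnon side band

Let $P_+$ project on $K\ge3\Omega$. We evaluate $P_+\delta B_{ij}\psi$ term by term, with an error $O(z^{-3/2})$.

*The term $b_i^\dagger b_j^\dagger$.* Apply $(K-2\Omega)^{-1}P_+$ to Eq. (16) with $f=f_0$. Use $P_+T(H_2f_0)\psi=O(1/z)$, and use Eq. (17) to replace $K$ by $4\Omega$ on $\tilde Y\psi$. This gives
$$-SP_+b_i^\dagger b_j^\dagger\psi=\theta\,\tilde Y(f_0)\psi+O(z^{-3/2}).$$

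*The terms $n_i$ and $n_j$.* Rule 1 applied to Eq. (10) shows that $U_k\psi$ and $U_k^\dagger\psi$ are $O(z^{1/2})$. The equation for $\Pi_k$ and its adjoint then give
$$P_+\Pi_k\psi=O(z^{-1/2}),\qquad \Pi_k^\dagger\psi=\theta z\,\psi+O(z^{-1/2}). \tag{20}$$
Since $\mathcal Ln_i=S(\Pi_i-\Pi_i^\dagger)$, we get $P_+n_i\psi=O(z^{-3/2})$.

*The term $b_ib_j$.* First note that
$$(K-2\Omega)\phi_i^\dagger\phi_j^\dagger\psi=O(z^{3/2}),\qquad (K-4\Omega)b_i^\dagger b_j^\dagger\phi_i^\dagger\phi_j^\dagger\psi=O(z^{3/2}). \tag{21}$$
Indeed, Eq. (7) produces trees with $e=3$ whose only even vertices are leaves carrying $b^\dagger b$, so $c\ge0$. The adjoint of Eq. (9) is
$$(\mathcal L+2\Omega)(b_ib_j)=(m_i+m_j+1)b_ib_j+\phi_i^\dagger b_j(S-n_i)+\phi_j^\dagger b_i(S-n_j)+(S-n_i)(1-n_j/S).$$
The terms $(m_i+m_j+1)b_ib_j$, $\phi_i^\dagger b_jn_i$ and $\phi_j^\dagger b_in_j$ have $e\le1$ and $c\ge2$. By Rule 2, $\phi_i^\dagger b_j\psi=\theta\phi_i^\dagger\phi_j^\dagger\psi+O(z^{-1/2})$, and likewise with $i,j$ exchanged. Hence
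$$(K+2\Omega)b_ib_j\psi=S\psi+2S\theta\,\phi_i^\dagger\phi_j^\dagger\psi+O(z^{-1/2}).$$
With Eq. (21) this is solved by
$$b_ib_j\psi=\theta\psi+\theta^2\phi_i^\dagger\phi_j^\dagger\psi+O(z^{-3/2}). \tag{22}$$
Using Eq. (21) again, $P_+b_ib_j\psi=O(z^{-3/2})$.

*The term $n_in_j$.* It differs from $b_i^\dagger b_j^\dagger b_ib_j$ by terms bounded by normal-ordered products with three annihilators on roots. These have $e=0$ and $c\ge3$. Equations (21) and (22), with $P_+T(f_0)\psi=O(1/z)$, now give
$$P_+n_in_j\psi=\theta^2b_i^\dagger b_j^\dagger\phi_i^\dagger\phi_j^\dagger\psi+O(z^{-3/2}).$$

Collecting the terms, $P_+\delta B_{ij}\psi=\theta V_{ij}+O(z^{-3/2})$, where
$$V_{ij}=b_i^\dagger b_j^\dagger\big(Z-\tfrac12\big)\psi,\qquad Z=X_i+X_j-\theta\phi_i^\dagger\phi_j^\dagger . \tag{23}$$
Equations (17) and (21) give $(K-4\Omega)V_{ij}=O(z^{1/2})$. By Chebyshev's inequality, the weight of $\theta V_{ij}$ farther than $z^{3/4}$ from $4\Omega$ is $O(z^{-5/2})$.

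It remains to find the norm. Write $Z=T(g)$. Each of its three parts has $z^2$ entries of modulus $\theta$, and any two parts share $O(z)$ entries. So $\|g\|^2=\frac34+O(1/z)$. Equation (20) and Rule 1 give $Z^\dagger\psi=\frac12\psi+O(z^{-1/2})$. By Lemma 2,
$$\big\|(Z-\tfrac12)\psi\big\|^2=\|g\|^2+O(z^{-1/2})=\tfrac34+O(z^{-1/2}).$$

For any site $v$ at bounded distance from the bond,
$$n_v(Z-\tfrac12)\psi=O(z^{-1/2}). \tag{24}$$
Indeed, Rule 1 bounds $n_v\psi$ and $Zn_v\psi$. The commutator $[n_v,Z]$ is $b_v^\dagger$ times a linear combination of creators with $O(z)$ coefficients of size $O(\theta)$. It is bounded by Lemma 2 and $\|b(s)^\dagger\psi\|^2\le\|s\|^2+\|b(s)\psi\|^2$.

Since $b_vb_v^\dagger=1$ when $n_v=0$, Eq. (24) gives $\|V_{ij}\|^2=\frac34+O(z^{-1/2})$. It also shows that the vectors $V$ of distinct bonds have scalar product $O(z^{-1/2})$: one of them has $n_v\ge1$ at a site $v$ outside the other bond. The weight is therefore $\frac34\theta^2+O(z^{-5/2})$, which proves Theorem 2. ∎

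## IV. COMPARISON WITH THE RPA AND WITH EXPERIMENTS

### A. The bimagnon

Put $h=0$ and $\gamma_k=d^{-1}\sum_\nu\cos k_\nu$. For large $z$ and typical $k$, the spin-wave energy with the Oguchi correction [16] is $zS+\frac14-\frac12Sz\gamma_k^2$. The operator $2\Omega+H_2$ describes two such magnons with an attraction $J$ on the bond where they were created. Equation (19) is thus the limiting form of the high-energy ladder approximation of Ref. [4]. Theorem 1 proves that everything omitted from it, including the finite spin length, leaves the limiting line shape unchanged.

The usual condition for a virtual bound state is $\mathrm{Re}(1+G^{(0)})=0$. Here it reads
$$\Delta(u)\equiv e^{-u}\,\mathrm{Ei}(u)=S .$$
Since $\Delta'=1/u-\Delta$, every critical point has $\Delta''=-1/u^2<0$. There is therefore a single maximum, at $u_*$, with $\Delta(u_*)=1/u_*$. The value $\Delta(1)=0.697\ldots$ gives $\Delta'(1)>0$, so $u_*>1$ and
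$$\tfrac12<\max\Delta<1 .$$
Also $\Delta\to0$ at infinity. The condition consequently has a solution for $S=1/2$ and has none for $S\ge1$. This is an exact counterpart of the contrast between cuprates and nickelates found in Ref. [4].

The density $\rho_S$ has mean $S+1$ and variance $S^2$. From tabulated values of $\mathrm{Ei}$, for $S=1/2$ it peaks at $\varepsilon\simeq1.6J$ with a full width at half maximum of about $0.65J$. For $S=1$ it peaks at $\varepsilon\simeq1.9J$ with a width of about $1.9J$.

Setting $z=4$ is an uncontrolled extrapolation. It puts the $S=1/2$ peak about $2.9J$ above the phonon energy, compared with $2.73J$ in Ref. [4].

### B. Side bands

Equation (23) identifies the states in the side band. The extra pair is attached to one end of the original bond, to the other end, or one magnon to each end. These three open chains contribute equally. Closed plaquettes make up only a fraction $O(1/z)$ of the kernel. Of the two Ising configurations proposed in Ref. [4], the four-spin chain is thus the one that dominates at large $z$.

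The relative weight $3/(16z^2S^2)$ is four times larger for $S=1/2$ than for $S=1$. Extrapolated to $z=4$, it is about 5% and 1%, respectively. This agrees qualitatively with the weakness of the side bands in La$_2$NiO$_4$ [3,4]. It also agrees with the finding that the nearest-neighbor model gives side bands too weak for the cuprates [7].

## V. DISCUSSION AND CONCLUSIONS

We have obtained the phonon-assisted line shape of the Heisenberg antiferromagnet in a limit where the magnon band width and the magnon attraction stay comparable. The bimagnon then follows from the spin Hamiltonian itself, for $S=1/2$, with no decoupling approximation. The same analysis gives the exact leading weight of the four-magnon side band.

The results are asymptotic in $d$ and give no error bars for the square or cubic lattice. Theorem 1 does not provide a rate of convergence, and Theorem 2 does not resolve the side band on the scale $J$. Both concern local operators, which is what IR absorption with Einstein phonons requires. Raman scattering selects zero total momentum and would need additional estimates.

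## APPENDIX A: BOUNDS FROM REFLECTION POSITIVITY

Write $S^\alpha(f)=\sum_xf(x)S_x^\alpha$ and $M^\alpha=\sum_xS_x^\alpha$ in the rotated frame. We use two published results.

The first is Gaussian domination [17,18]. For real $f$ with $\sum_xf(x)=0$ and $\alpha=1,3$,
$$S^\alpha(f)\le K+\frac{Q(f)}{2z},\qquad Q(f)=\frac1N\sum_{k\ne0}\frac{|\hat f(k)|^2}{1-\gamma_k}. \tag{A1}$$
It is usually stated for $h=0$. The reflection argument allows any real one-site term that is the same on all sites, and $-hS_x^3$ is such a term.

The second is Néel order at $h=0$ [17–19]. With Anderson's bound $|\langle B\rangle|\le S^2+S/z$, it reads
$$\sigma_0^2\equiv\liminf_{L\to\infty}\frac{\langle(M^3)^2\rangle}{N^2}\ge\frac{S(S+1)}3-I_d\sqrt{\frac{S^2+S/z}{6}},$$
where $I_d$ is the zone average of $[(1+\gamma)/(1-\gamma)]^{1/2}$ and $I_d\to1$. For large $d$ this gives $\sigma_0>2S/5$ for every $S\ge\frac12$. The variational argument of Ref. [20] then bounds the ground-state energy $E(h)$ of the exchange term plus $-hM^3$:
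$$E(h)\le E(0)-h\sigma_0N+o(N)\qquad(L\to\infty).$$

We first control the uniform modes. The exchange term is at least $E(0)$, so for large $L$
$$M^3/N\ge 2S/5-K/(hN).$$
By rotation invariance, adding a transverse staggered field $t$ changes the ground-state energy to $E(\sqrt{h^2+t^2})\ge E(h)-SNt^2/2h$. Taking $t=\pm N^{-1/2}$ gives
$$\pm M^1/N\le N^{-1/2}(K+S/2h).$$

Now let $p_r=z^{-r}A^r\delta_x$. As $L\to\infty$, $Q(p_r)$ tends to the zone average of $\gamma^{2r}/(1-\gamma)$. The average of $(1-\gamma)^{-2}$ is finite for $d=5$ and is nonincreasing in $d$ by Jensen's inequality. The Cauchy–Schwarz inequality and Eq. (12) thus give $Q(p_r)=O(z^{-r})$.

Apply Eq. (A1) to $\pm z^{1+r/2}(p_r-1/N)$ and add the uniform mode. Using $m_x=zS-zS^3(p_1)$, we obtain the operator inequalities
$$\pm S^1(p_r)\le Cz^{-r/2}(1+K/z),\qquad m_x\le\tfrac23\Omega+Cz^{-1/2}K. \tag{A2}$$

Let $\mathcal U$ be the class of vectors obtained from $\psi$ by a bounded number of factors $b$, $b^\dagger$, $e^{-\tau K}$ and $K/z$. They have norm $O(1)$. This follows by commuting each $K/z$ to the right, since $\|\mathcal L^kb\|=O(z^k)$. We claim that for every fixed $p$ and every $u\in\mathcal U$,
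$$\mathbf 1(m_x>\tfrac56\Omega)\,u=O(z^{-p/2}). \tag{A3}$$

Put $\chi_0=1$. Choose functions $\chi_1,\dots,\chi_p$ of $m_x$, with values in $[0,1]$ and slopes $O(1/z)$, that vanish below $\frac34\Omega$ and equal 1 above $\frac56\Omega$. Arrange that $\chi_{a-1}=1$ within distance 1 of the support of $\chi_a$.

The standard localization identity, with $s,s'$ labeling configurations, is
$$\langle\chi u,K\chi u\rangle=\langle\chi u,\chi Ku\rangle-\tfrac12\sum_{ss'}K_{ss'}\,[\chi(s)-\chi(s')]^2u(s)u(s').$$
Only $z^2$ bonds change $m_x$, each by one unit. For $\chi=\chi_a$ the last term is therefore at most $C\|\chi_{a-1}u\|^2$. By Eq. (A2),
$$\frac{\Omega}{12}\|\chi_au\|^2\le Cz^{-1/2}\big(\|\chi_au\|\,\|\chi_aKu\|+\|\chi_{a-1}u\|^2\big).$$
It follows that
$$\|\chi_au\|\le Cz^{-1/2}\big(\|\chi_{a-1}(K/z)u\|+\|\chi_{a-1}u\|\big).$$
Induction on $a$ proves Eq. (A3).

## APPENDIX B: PAIRING BOUND

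We now bound ground-state correlations by a sum over pairings. The method adapts two ideas from classical spin systems: iteration of the field equations, closed by an infrared bound [21], and random-walk bounds on correlations [22].

For letters $c_1,\dots,c_n$ at sites $x_1,\dots,x_n$, let
$$W=\langle\psi,\,c_1e^{-\tau_1K}c_2\cdots e^{-\tau_{n-1}K}c_n\psi\rangle\ge0 .$$
For fixed $n$ and $r$ we show that, uniformly in the sites and times,
$$W\le C\sum_{\text{full pairings}}\ \prod_{\{a,a'\}}\kappa_{aa'}+O(z^{-r/2}),\qquad \kappa_{aa'}=\sum_{\ell<r}z^{-\ell}A^\ell(x_a,x_{a'}). \tag{B1}$$
Here $\ell$ is odd for like letters and even for unlike letters. The value $\ell=0$ is allowed only when $b$ stands to the left of $b^\dagger$.

Write $W$ as a time-ordered expectation of operators $e^{tK}ce^{-tK}$, with later times to the left. By continuity we may assume that the times are distinct. Choose one letter, say $b_x$, and regard $W=W_x(t)$ as a function of its time. Let $\bar W_k(t)$ be the same function with this letter replaced by $b_k^\dagger$. Both are nonnegative and bounded.

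Between the times of the other letters, the derivative is obtained by inserting
$$\mathcal Lb_x=-(\Omega-m_x)b_x+(S-n_x)\phi_x^\dagger .$$
Use positivity, the bound $m_x\le2\Omega$, and Eq. (A3) for the vector to the left of the insertion. We get
$$\frac{dW_x}{dt}\le-\frac\Omega6W_x+S\sum_{k\sim x}\bar W_k+O(\Omega z^{-r/2}).$$
When $t$ increases through the time of a letter $b_x^\dagger$, the function jumps by an expectation containing $1-n_x/S$. The jump is at most the correlation $W^{(a)}$ with both letters removed. There are no other jumps.

Integrating from $-\infty$,
$$W_x(t)\le\sum_{a:\ c_a=b_x^\dagger,\ t_a<t}W^{(a)}+\frac6z\sum_{k\sim x}\int_{-\infty}^t\frac\Omega6e^{-\Omega(t-s)/6}\,\bar W_k(s)\,ds+O(z^{-r/2}).$$
The same inequality holds for a creator, with time reversed. The time kernel is a probability density and does not depend on the site.

Iterate $r$ times. The chosen letter performs a walk and changes type at each step. The jump terms add up to at most $C\sum_a\kappa\,W^{(a)}$, where $\kappa$ joins the chosen letter to $a$. In the remaining term the letter has become $b(p_r)$ or its adjoint, and both are bounded entrywise by $CS^1(p_r)$. This operator stands between two nonnegative vectors of $\mathcal U$, so Eq. (A2) bounds the term by $O(z^{-r/2})$.

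Since $\kappa\le r$, induction on $n$ proves Eq. (B1).

## APPENDIX C: PROOFS OF THE LEMMAS

*Lemma 1.* Expand $\|O\psi\|^2$ and apply Eq. (B1). There are at most $z^{2e}$ placements of the vertices, so the remainder is negligible if $r$ is large enough.

Fix a full pairing and a length $\ell$ for each pair. Draw the two copies of the forest with common roots. Join each pair by a path of $\ell$ edges, identifying the two vertices if $\ell=0$. For like letters on two roots we draw no path and use $\kappa=O(1/z)$, which counts as $\ell=2$ in the final formula below.

Let the resulting graph have $E$ edges. Let $\nu$ of them be bridges, meaning edges on no cycle, once all roots are merged into one vertex. The roots differ in a bounded number of lattice directions. Any other direction that is used by a non-bridge edge is used at least twice, because the displacement around a cycle vanishes. (We take $L$ large enough that no cycle winds around the torus.) There are thus at most $\nu+(E-\nu)/2$ freely chosen directions, and at most $Cz^{(E+\nu)/2}$ placements.

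Including the weights $z^{-\ell}$, the contribution is at most
$$C\,z^{\,e-(\sum\ell-\nu)/2}.$$
The added paths contain no bridges, so the bridges are exactly the closed edges of the two copies.

The full pairing induces a partial pairing of $O$ on each side. A pair within one side has $\ell$ at least equal to its cost. A pair joining the two sides has $\ell\ge2$, $1$ or $0$, according as two, one or none of its letters come from annihilators of $O$. Hence $\sum_{}\ell-\nu\ge2c$, and $\|O\psi\|^2\le Cz^{e-c}$. ∎

*Lemma 2.* In a ball of bounded radius, each site has at most $z$ neighbors farther from the center and a bounded number closer to it. The Schur test, applied separately to outward and inward steps, gives $\|Av\|\le C\sqrt z\,\|v\|$. Equation (B1) with large $r$ then yields
$$\|b(v)\psi\|^2\le C\sum_{2\le\ell<r}z^{-\ell}\big(|v|,A^\ell|v|\big)+O\big(z^{-r/2}\|v\|_1^2\big)=O(\|v\|^2/z).$$
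In particular $\langle n_x\rangle=O(1/z)$.

In $T(f)^\dagger T(g)$, use
$$b_xb_{x'}^\dagger=b_{x'}^\dagger b_x+\delta_{xx'}(1-n_x/S)$$
on each sublattice. The term with two Kronecker symbols is $(f,g)+O(\|f\|\|g\|/z)$. A term with one is at most
$$Cz^{-1}\sum_x\|f(x,\cdot)\|\,\|g(x,\cdot)\|\le C\|f\|\|g\|/z ,$$
or the same with the sublattices exchanged. The term with none is $\langle T(g)^\dagger\psi,T(f)^\dagger\psi\rangle$. This proves Eq. (11). ∎
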